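\documentclass[11pt,paper=a4,oneside]{scrartcl}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem{assumption}[theorem]{Assumption}

\setlist[enumerate,1]{label=(\alph*)}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pty}{par}

\title{Space-optimal counters that read two thirds of their bits}
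\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A space-optimal counter runs through all $2^n$ words of $n$ bits in a single cycle. In the bit-probe model, the cost of an increment is the number of bits it inspects. Raskin proved that about half of the bits have to be read in the worst case, while the best known counter reads all bits but one.

In this paper, we show that a constant fraction of the bits can be left unread. We construct space-optimal counters with $2n/3+O(\log n)$ reads. We also construct counters with $2n/3+O(\sqrt n)$ reads that change at most three bits per increment. Both results hold over every alphabet of even size. The optimal constant, which now lies between $1/2$ and $2/3$ in the binary case, is left open.

The main step is an odd permutation that is computed with few reads. We obtain it from the landscapes that describe the iterates of the cryptographic map $\chi$ on rings of odd length.
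\end{abstract}

\tableofcontents

\section{Introduction}

Counters are among the most basic data structures, and they are closely related to Gray codes and to the generation of combinatorial objects. A space-optimal counter on $n$ bits is a map
\begin{equation*}
    F:\F_2^n\to\F_2^n
\end{equation*}
which permutes $\F_2^n$ in a single cycle, so that every word represents exactly one integer modulo $2^n$. In the bit-probe model, $F(x)$ is computed by reading bits of $x$ one after another and then overwriting some bits. We write $R(n)$ for the least worst-case number of reads among all space-optimal counters on $n$ bits. The usual binary representation and the reflected Gray code both need $n$ reads.

The study of counters in this model goes back to Fredman \cite{fredman}. If one bit of redundancy is allowed, then $O(\log n)$ reads are enough, see \cite{rahman,brodal}. Without redundancy the situation is very different. Brodal, Greve, Pandey and Satti \cite{brodal} found a space-optimal counter with $n-1$ reads and three writes. Raskin \cite{raskin} observed that a cycle of length $2^n$ is an odd permutation, and proved that an odd permutation cannot be computed with fewer than $\floor{n/2}$ reads. Thus,
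\begin{equation}\label{eq:known}
    \floor{n/2}\leq R(n)\leq n-1
\end{equation}
for $n\geq 4$. Chakraborty, Das, Kouck\'y and Saurabh \cite{cdks} then showed that parity is the real difficulty. Over alphabets of odd size they obtained space-optimal counters with $O(\log n)$ reads. Over $\F_2$ they obtained $O(\log n)$ reads for counters which miss only $O(n)$ words. To our knowledge, neither bound in \eqref{eq:known} has been improved since. In particular, it was open whether a space-optimal binary counter can always avoid reading a constant fraction of its bits, or even two of them.

We answer this question affirmatively by proving
\begin{equation}\label{eq:new}
    R(n)\leq \frac{2n}{3}+O(\log n),
\end{equation}
see Theorem~\ref{thm:main}. A variant of the construction has $2n/3+O(\sqrt n)$ reads and keeps the three writes of \cite{brodal}. We do not close the remaining gap between $n/2$ and $2n/3$.

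Our tool comes from symmetric cryptography. The map $\chi$ of Daemen \cite{daemen} is given by $\chi(x)_i=x_i+(1+x_{i+1})x_{i+2}$. Kriepke and Kyureghyan \cite{kk} expressed its iterates through a family of functions $\gamma_j$, each of which tests for one pattern, or landscape. Kriepke \cite{kriepke} explained why these functions compose like the powers of a variable. They are the iterates $T^j(\id)$ of one linear operator $T$, and their landscapes conflict with their own shifts. The same work uses anchors, a notion due to Schoone and Daemen \cite{schoone}, to cut words into independent pieces.

We use this mechanism at its last step. On a ring of length $2s+1$, the last nonzero function of the family is $\gamma_s$. Because of the conflicts, a word matches $\gamma_s$ in at most one position. That position can recognize itself by reading only $s+1$ bits. Moreover, $T$ moves along paths for every nonzero word, but along a cycle for the zero word. We turn these facts into two families of permutations, indexed by the words of length $2s+1$. Their total parities differ, but the families differ only at points whose images depend on about half of the word. Switching between them according to $s$ further bits gives an odd permutation that reads about $2s$ out of $3s$ bits.

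The passage from an odd permutation to a counter uses known ideas. Running a sequence of permutations under the control of a short Gray code is taken from \cite{cdks}, where odd permutations are also identified as the bottleneck. Borrowing a cell with unknown content goes back to Barenco et al.\ \cite{barenco}, and computing a conjunction with a commutator goes back to Barrington \cite{barrington}. We prove everything that we need. Raskin's lower bound is quoted only for comparison.

The paper is organized as follows. In Section~\ref{sec:prelim} we fix the model and recall two facts on permutations. In Section~\ref{sec:landscapes} we study the landscapes, define the two families of permutations and state the main result. In Section~\ref{sec:odd} we construct the odd permutation. Finally, in Section~\ref{sec:counters} we build the counters and discuss the remaining gap.

\section{Preliminaries on counters}\label{sec:prelim}

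In this section we introduce our notation. We write $\Z_m=\Z/m\Z$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. Permutations are composed from right to left.

\begin{assumption}
Throughout, $q\geq 2$ is a fixed even integer and $Q=\Z_q$. The coordinates of a word over $Q$ are called cells. Implied constants may depend on $q$.
\end{assumption}

The binary case is $q=2$, and no idea is lost by thinking only of this case.

\subsection{Decision assignment trees}

The following model is that of \cite{fredman,cdks}.

\begin{definition}
A decision assignment tree on $Q^n$ is a finite rooted tree with the following labels. Every inner node is labelled by a cell and has one child for each element of $Q$. Every leaf is labelled by a set of assignments, each of which sets one cell to a constant. On input $x\in Q^n$ we start at the root, follow the values of the queried cells, and perform the assignments at the leaf that we reach. This defines a map $F:Q^n\to Q^n$.

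We say that $F$ is computed with $r$ reads and $\omega$ writes if the tree has depth at most $r$ and every leaf carries at most $\omega$ assignments.
\end{definition}

\begin{definition}
A space-optimal counter on $n$ cells is a permutation of $Q^n$ that consists of a single cycle.
\end{definition}

\begin{example}\label{ex:gray}
Write an integer modulo $q^h$ with base-$q$ digits $v_1,\ldots,v_h$, where $v_1$ is the least significant digit. Encode it as the word
\begin{equation*}
    (v_1-v_2,\ v_2-v_3,\ \ldots,\ v_{h-1}-v_h,\ v_h)\in Q^h.
\end{equation*}
This encoding is a bijection. Adding $1$ to the integer raises $v_1,\ldots,v_i$ by $1$ modulo $q$ for some $i$ and leaves the other digits alone. Hence only cell $i$ of the word changes. We obtain a cyclic Gray code, that is, a space-optimal counter on $h$ cells with $h$ reads and one write.
\end{example}

\subsection{Parity and return maps}

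For a permutation $\pi$ of a finite set, we let $\pty(\pi)\in\F_2$ be $0$ if $\pi$ is even and $1$ if $\pi$ is odd. A cycle of length $\ell$ has parity $\ell-1$. Since $q$ is even, every space-optimal counter is odd.

\begin{lemma}\label{lem:skew}
Let $Y$ and $U$ be finite sets, and let $\pi_y$ be a permutation of $U$ for every $y\in Y$.
\begin{enumerate}
    \item The permutation $(y,u)\mapsto(y,\pi_y(u))$ has parity $\sum_{y\in Y}\pty(\pi_y)$.
    \item Suppose that $H$ permutes $Y$ in a single cycle $(y_1\ y_2\ \ldots\ y_M)$. Then $(y,u)\mapsto(H(y),\pi_y(u))$ is a single cycle if and only if $\pi_{y_M}\circ\cdots\circ\pi_{y_1}$ is a single cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
The permutation in (a) is the product of copies of the $\pi_y$ acting on the disjoint sets $\{y\}\times U$. In (b), every cycle meets $\{y_1\}\times U$. The map that sends a point of this set to its first return is $\pi_{y_M}\circ\cdots\circ\pi_{y_1}$. Therefore the two permutations have the same number of cycles.
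\end{proof}

\section{Landscapes on rings of odd length}\label{sec:landscapes}

\begin{assumption}
In this section and the next, $s\geq 1$ is an integer and $m=2s+1$. Indices of words in $\F_2^m$ are taken in $\Z_m$.
\end{assumption}

\subsection{The operator behind \texorpdfstring{$\chi$}{chi}}

We first explain where our patterns come from. The operator of \cite{kriepke} that belongs to $\chi$ acts on functions $f:\F_2^m\to\F_2^m$ by
\begin{equation*}
    (Tf)(x)_i=(1+x_{i+1})\,f(x)_{i+2}.
\end{equation*}
The functions $\gamma_j=T^j(\id)$ satisfy $\chi=\gamma_0+\gamma_1$. On $\F_2^m$ one has $\gamma_s\neq0$ and $\gamma_{s+1}=0$, see \cite{kk,kriepke}.

Since $m$ is odd, we can renumber the ring by setting $\xi_j=x_{2j}$ and $i=2j-1$. Then $T$ moves by one position and multiplies by $1+\xi_j$. If $\one$ denotes the constant function with all entries $1$, we find
\begin{equation*}
    (T^s\one)(x)_{2j-1}=\prod_{\ell=0}^{s-1}(1+\xi_{j+\ell}),
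    \qquad
    \gamma_s(x)_{2j-1}=\xi_{j-1}\prod_{\ell=0}^{s-1}(1+\xi_{j+\ell}).
\end{equation*}
In the new numbering, these two functions test for $s$ consecutive zeros, and for a one followed by $s$ consecutive zeros. We give them short names.

\begin{definition}
For $\xi\in\F_2^m$ and $j\in\Z_m$, let
\begin{equation*}
    z_j(\xi)=[\xi_j=\xi_{j+1}=\cdots=\xi_{j+s-1}=0],
    \qquad
    a_j(\xi)=\xi_{j-1}\,z_j(\xi).
\end{equation*}
We set $J(\xi)=\{j\in\Z_m: z_j(\xi)=1\}$. A position $j$ with $a_j(\xi)=1$ is called a start of $\xi$.
\end{definition}

\begin{example}\label{ex:five}
Let $s=2$ and $\xi=(\xi_0,\ldots,\xi_4)$.
\begin{enumerate}
    \item For $\xi=(1,0,0,0,1)$ we have $J(\xi)=\{1,2\}$, and the only start is $1$.
    \item For $\xi=(1,0,1,0,1)$ we have $J(\xi)=\emptyset$, and there is no start.
    \item For $\xi=(0,0,0,0,0)$ we have $J(\xi)=\Z_5$, and again there is no start.
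\end{enumerate}
\end{example}

These are the only three situations. The uniqueness of the start is an instance of the conflicts between shifts of $\gamma_s$ established in \cite{kriepke}. We give a direct proof.

\begin{lemma}\label{lem:three}
For every $\xi\in\F_2^m$, exactly one of the following holds.
\begin{enumerate}
    \item $\xi\neq0$ and $J(\xi)=\{j_0,j_0+1,\ldots,j_1\}$ is a nonempty proper cyclic interval. In this case $j_0$ is the only start, and $j_1$ is the only $j\in J(\xi)$ with $\xi_{j+s}=1$.
    \item $\xi\neq0$ and $J(\xi)=\emptyset$. In this case there is no start.
    \item $\xi=0$ and $J(\xi)=\Z_m$. In this case there is no start.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $\xi=0$ is clear, so let $\xi\neq0$. The zeros of $\xi$ form maximal cyclic runs, each of which is followed by a one. Two runs of length at least $s$, together with the ones following them, would occupy at least $2s+2>m$ positions. Hence there is at most one such run.

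If there is none, then $J(\xi)=\emptyset$ and we are in case (b). Otherwise, let this run begin at $j_0$ and have length $\ell$, where $s\leq\ell\leq 2s$. Then $J(\xi)=\{j_0,\ldots,j_1\}$ with $j_1=j_0+\ell-s$. This interval has at most $s+1<m$ elements. For $j\in J(\xi)$, the position $j-1$ lies outside the run only if $j=j_0$, and the position $j+s$ lies outside the run only if $j=j_1$. In both cases that position is adjacent to the run, so it carries a one.
\end{proof}

\subsection{Two families of permutations}

We add one point $\infty$, called the hub, to the ring. We then close the interval $J(\xi)$ into a cycle through the hub in two different ways.

\begin{definition}\label{def:families}
Let $V=\Z_m\cup\{\infty\}$. For $\xi\in\F_2^m$ we define maps $\sigma_\xi,\tau_\xi:V\to V$ as follows. At the hub,
\begin{equation*}
    \sigma_\xi(\infty)=\tau_\xi(\infty)=
    \begin{cases}
        j_0 & \text{if $\xi$ has the start $j_0$,}\\
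        \infty & \text{if $\xi$ has no start.}
    \end{cases}
\end{equation*}
At a point $j\in\Z_m$,
\begin{equation*}
    \sigma_\xi(j)=
    \begin{cases}
        j & \text{if } z_j(\xi)=0,\\
        j+1 & \text{if } z_j(\xi)=1,\ \xi_{j+s}=0,\\
        \infty & \text{if } z_j(\xi)=1,\ \xi_{j+s}=1,
    \end{cases}
    \qquad
    \tau_\xi(j)=
    \begin{cases}
        j & \text{if } a_j(\xi)=0,\\
        \infty & \text{if } a_j(\xi)=1.
    \end{cases}
\end{equation*}
\end{definition}

Lemma~\ref{lem:three} shows that these maps are permutations. In its three cases they are given in cycle notation by the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
    \text{case} & \sigma_\xi & \tau_\xi\\ \hline
    \text{(a)} & (\infty\ \ j_0\ \ j_0{+}1\ \ \ldots\ \ j_1) & (\infty\ \ j_0)\\
    \text{(b)} & \id & \id\\
    \text{(c)} & (0\ \ 1\ \ \ldots\ \ m{-}1) & \id
\end{array}
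\end{equation}

\begin{example}
Let $s=1$, so that $m=3$.
\begin{itemize}
    \item For $\xi=000$, the permutation $\sigma_\xi$ is a $3$-cycle and $\tau_\xi=\id$.
    \item For the three words of weight one, $\sigma_\xi$ is a $3$-cycle and $\tau_\xi$ is a transposition.
    \item For the three words of weight two, $\sigma_\xi=\tau_\xi$ is a transposition.
    \item For $\xi=111$, both permutations are the identity.
\end{itemize}
Thus three of the $\sigma_\xi$ are odd, while six of the $\tau_\xi$ are odd.
\end{example}

The next lemma is the heart of the paper. It says that the two families have different total parity, although they agree at the only point whose image depends on the whole word.

\begin{lemma}\label{lem:key}
The following statements hold.
\begin{enumerate}
    \item $\sigma_\xi(\infty)=\tau_\xi(\infty)$ for all $\xi\in\F_2^m$.
    \item For $j\in\Z_m$, the value $\sigma_\xi(j)$ depends only on $\xi_j,\ldots,\xi_{j+s}$, and the value $\tau_\xi(j)$ depends only on $\xi_{j-1},\ldots,\xi_{j+s-1}$.
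    \item $\displaystyle\sum_{\xi\in\F_2^m}\pty(\sigma_\xi)=1$ and $\displaystyle\sum_{\xi\in\F_2^m}\pty(\tau_\xi)=0$ in $\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (a) and (b) are immediate from Definition~\ref{def:families}.

For (c) we use \eqref{eq:table}. If $\xi\neq0$, then $\sigma_\xi$ is either the identity, with $J(\xi)=\emptyset$, or a cycle of length $\abs{J(\xi)}+1$. In both cases its parity is $\abs{J(\xi)}$. If $\xi=0$, then $\sigma_\xi$ is a cycle of length $m=\abs{J(\xi)}$, so its parity is $\abs{J(\xi)}+1$. The permutation $\tau_\xi$ is a transposition if $\xi$ has a start, and the identity otherwise. Therefore, in $\F_2$,
\begin{equation*}
    \pty(\sigma_\xi)=[\xi=0]+\sum_{j\in\Z_m}z_j(\xi),
    \qquad
    \pty(\tau_\xi)=\sum_{j\in\Z_m}a_j(\xi).
\end{equation*}
For fixed $j$, there are $2^{s+1}$ words with $z_j(\xi)=1$ and $2^s$ words with $a_j(\xi)=1$. Both numbers are even because $s\geq1$. When we sum over $\xi$, only the term $[\xi=0]$ survives.
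\end{proof}

\subsection{The main result}

We can now state the theorem that Lemma~\ref{lem:key} leads to.

\begin{theorem}\label{thm:main}
Let $q$ be even. For every $n\geq 2$, the following exist.
\begin{enumerate}
    \item A space-optimal counter on $\Z_q^n$ that is computed with $\frac{2n}{3}+O(\log n)$ reads and $O(\log n)$ writes.
    \item A space-optimal counter on $\Z_q^n$ that is computed with $\frac{2n}{3}+O(\sqrt n)$ reads and three writes.
\end{enumerate}
\end{theorem}

Taking $q=2$ in (a) gives \eqref{eq:new}. The proof occupies the next two sections.

\section{An odd permutation with few reads}\label{sec:odd}

In this section we combine the two families into one permutation. We allow each bit $\xi_j$ to stand for a whole block of cells. This costs nothing in the proof and is needed for Theorem~\ref{thm:main}(b).

Let $b,t,k\geq1$ be integers, and let $\iota:V\to Q^k$ be an injective map. We consider words
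\begin{equation*}
    (x,w,u)\in (Q^b)^{m}\times Q^t\times Q^k.
\end{equation*}
Here $x$ consists of $m$ blocks of $b$ cells, indexed by $\Z_m$. Define $\xi(x)\in\F_2^m$ by
\begin{equation*}
    \xi(x)_j=[\text{block $j$ of $x$ is nonzero}].
\end{equation*}
We identify $V$ with $\iota(V)$. Permutations of $V$ are extended to $Q^k$ by fixing all other words, which does not change their parity.

\begin{definition}
Set
\begin{equation*}
    \pi_{x,w}=
    \begin{cases}
        \sigma_{\xi(x)} & \text{if } w=0,\\
        \tau_{\xi(x)} & \text{if } w\neq0,
    \end{cases}
    \qquad\text{and}\qquad
    \Pi(x,w,u)=(x,w,\pi_{x,w}(u)).
\end{equation*}
\end{definition}

\begin{theorem}\label{thm:odd}
The map $\Pi$ is an odd permutation. It is computed with
\begin{equation}\label{eq:reads}
    k+\max\{\,mb,\ (s+1)b+t\,\}
\end{equation}
reads and $\delta$ writes, where $\delta$ is the largest Hamming distance between two words of $\iota(V)$.
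\end{theorem}

\begin{proof}
Every $\pi_{x,w}$ is a permutation, so $\Pi$ is a permutation. A word $\xi\in\F_2^m$ of weight $e$ equals $\xi(x)$ for exactly $(q^b-1)^e$ words $x$. This number is odd because $q$ is even. By Lemma~\ref{lem:skew}(a) and Lemma~\ref{lem:key}(c),
\begin{equation*}
    \pty(\Pi)=\sum_{\xi\in\F_2^m}\pty(\sigma_\xi)+(q^t-1)\sum_{\xi\in\F_2^m}\pty(\tau_\xi)=1.
\end{equation*}

To compute $\Pi$, we first read the $k$ cells of $u$. There are three cases.
\begin{itemize}
    \item If $u\notin V$, we stop without writing.
    \item If $u=\infty$, we read the $mb$ cells of $x$. By Lemma~\ref{lem:key}(a), the image of $u$ does not depend on $w$, so $w$ need not be read.
    \item If $u=j\in\Z_m$, we read the $t$ cells of $w$. This tells us which family applies. By Lemma~\ref{lem:key}(b), the image of $u$ is then determined by $s+1$ blocks of $x$, which we read.
\end{itemize}
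In the last two cases we overwrite those cells of $u$ in which $u$ and its image differ. There are at most $\delta$ of them.
\end{proof}

The two terms of the maximum in \eqref{eq:reads} agree when $t=sb$. Apart from the pointer $u$, we then read $(2s+1)b$ out of $(3s+1)b$ cells. This is the origin of the constant $2/3$.

\begin{corollary}
For every $s\geq1$ there is an odd permutation on $3s+1+k$ bits that is computed with $2s+1+k$ reads, where $k=\ceil{\log_2(2s+2)}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:odd} with $q=2$, $b=1$ and $t=s$.
\end{proof}

\section{From odd permutations to counters}\label{sec:counters}

The permutation $\Pi$ has many cycles. In this section we multiply it by permutations that need fewer reads, in such a way that the product is a single cycle. We then perform the factors one at a time.

\subsection{Elementary permutations}

Let $N\geq2$ and $k\geq2$. We work with words $(y,u)\in Q^N\times Q^k$.

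\begin{definition}
A permutation of $Q^N\times Q^k$ is called elementary if it is computed with $\ceil{N/2}+k+1$ reads and one write.
\end{definition}

We read $y=(y_1,\ldots,y_N)$ as the base-$q$ expansion of an integer modulo $q^N$, with least significant digit $y_1$. We write $H(y)$ for the expansion of the next integer. Thus $H$ permutes $Q^N$ in a single cycle.

\begin{lemma}\label{lem:increment}
The permutation $(y,u)\mapsto(H(y),u)$ is a product of $4N$ elementary permutations.
\end{lemma}

\begin{proof}
Let $H_i$ add $1$ to $y_i$ modulo $q$ if $y_1=\cdots=y_{i-1}=q-1$, and do nothing otherwise. Then $H=H_1\circ H_2\circ\cdots\circ H_N$. It suffices to write each $H_i$ as a product of four elementary permutations.

Split $\{1,\ldots,i-1\}$ into two sets $I'$ and $I''$ of size at most $\ceil{N/2}$, which may be empty. Put
\begin{equation*}
    \alpha=[y_\ell=q-1\text{ for all }\ell\in I'],
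    \qquad
    \beta=[y_\ell=q-1\text{ for all }\ell\in I''].
\end{equation*}
Let $A$ add $\alpha$ to $u_1$, and let $B$ add $\beta u_1$ to $y_i$. These permutations and their inverses are elementary, and none of them changes $\alpha$ or $\beta$. Apply $B^{-1}$, $A$, $B$, $A^{-1}$ in this order. The cell $u_1$ returns to its original value, and $y_i$ becomes
\begin{equation*}
    y_i-\beta u_1+\beta(u_1+\alpha)=y_i+\alpha\beta.
\end{equation*}
This is the action of $H_i$.
\end{proof}

\begin{lemma}\label{lem:even}
Let $\kappa$ be an even permutation of $Q^k$. Define $K(y,u)=(y,\kappa(u))$ if $y=0$, and $K(y,u)=(y,u)$ otherwise. Then $K$ is a product of at most $8kq^k$ elementary permutations.
\end{lemma}

\begin{proof}
Split the cells of $y$ into two sets $I'$ and $I''$ of size at most $\ceil{N/2}$. For a permutation $\theta$ of $Q^k$ and $I\in\{I',I''\}$, let $\theta^I$ apply $\theta$ to $u$ if $y$ vanishes on $I$, and do nothing otherwise. The map $\theta\mapsto\theta^I$ is a homomorphism.

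If $\theta$ exchanges two words that differ in one cell and fixes all other words, then $\theta^I$ is elementary. Now let $\theta=(v\ v')$ be any transposition. Choose a shortest path $v=v_0,v_1,\ldots,v_d=v'$ in which consecutive words differ in one cell, so that $d\leq k$. With $\theta_i=(v_{i-1}\ v_i)$ we have
\begin{equation*}
    \theta=\theta_1\cdots\theta_{d-1}\,\theta_d\,\theta_{d-1}\cdots\theta_1.
\end{equation*}
Hence $\theta^I$ is a product of fewer than $2k$ elementary permutations.

Next, let $\rho$ be a $3$-cycle on $Q^k$. Write $\rho^{-1}=\theta\eta$ with transpositions $\theta$ and $\eta$. Then $(\theta\eta)^2=\rho^{-2}=\rho$. The product
\begin{equation*}
    \theta^{I'}\,\eta^{I''}\,\theta^{I'}\,\eta^{I''}
\end{equation*}
applies $\rho$ to $u$ if $y=0$. If $y\neq0$, then it applies $\theta^2$, $\eta^2$ or nothing, so it fixes $u$. This proves the claim for a $3$-cycle, with fewer than $8k$ factors.

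Finally, $\kappa$ is a product of an even number of transpositions, and fewer than $q^k$ of them are needed. A product of two transpositions is a product of at most two $3$-cycles. Therefore $\kappa$ is a product of at most $q^k$ cycles of length $3$, and the lemma follows.
\end{proof}

We now come to the reduction. For the idea of running the factors under the control of a Gray code, compare \cite{cdks}.

\begin{theorem}\label{thm:reduction}
Let $\Pi(y,u)=(y,\pi_y(u))$ be an odd permutation of $Q^N\times Q^k$ that is computed with $r$ reads and $\omega\geq1$ writes. Let $h$ be an integer with
\begin{equation}\label{eq:h}
    q^h\geq 1+4N+8kq^k.
\end{equation}
Then there is a space-optimal counter on $h+N+k$ cells that is computed with
\begin{equation*}
    h+\max\{\,r,\ \ceil{N/2}+k+1\,\}
\end{equation*}
reads and $\omega+1$ writes.
\end{theorem}

\begin{proof}
List the words of $Q^N$ along the cycle of $H$ as $y^{(1)},\ldots,y^{(M)}$, where $M=q^N$ and $y^{(M)}=0$. Put
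\begin{equation*}
    \mu=\pi_{y^{(M)}}\circ\cdots\circ\pi_{y^{(1)}}.
\end{equation*}
By Lemma~\ref{lem:skew}(a) we have $\pty(\mu)=\pty(\Pi)=1$. Let $\lambda$ be any permutation of $Q^k$ that consists of a single cycle. It is odd because $q^k$ is even. Hence $\kappa=\lambda\circ\mu^{-1}$ is even.

Let $K$ be the permutation that Lemma~\ref{lem:even} associates with $\kappa$, and set
\begin{equation*}
    G=(H\times\id)\circ K\circ\Pi.
\end{equation*}
Then $G(y,u)=(H(y),\pi_y(u))$ for $y\neq0$, and $G(0,u)=(H(0),\kappa(\pi_0(u)))$. The product of the permutations of $Q^k$ along the cycle of $H$ is $\kappa\circ\mu=\lambda$. By Lemma~\ref{lem:skew}(b), the permutation $G$ is a single cycle.

By Lemmas~\ref{lem:increment} and~\ref{lem:even} and by \eqref{eq:h}, we can write
\begin{equation*}
    G=g_L\circ\cdots\circ g_2\circ g_1,\qquad L=q^h,
\end{equation*}
where $g_1=\Pi$ and every other factor is elementary or the identity. Let $c_1,\ldots,c_L$ be the cyclic Gray code of Example~\ref{ex:gray}, and put $c_{L+1}=c_1$. Define a permutation $F$ of $Q^h\times(Q^N\times Q^k)$ by
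\begin{equation*}
    F(c_i,v)=(c_{i+1},g_i(v)).
\end{equation*}
Since $G$ is a single cycle, a second application of Lemma~\ref{lem:skew}(b) shows that $F$ is a single cycle.

To compute $F$, we read the first $h$ cells, which determine $i$. We then run the tree of $g_i$ on the remaining cells. To each of its leaves we add the one assignment that turns $c_i$ into $c_{i+1}$. This gives the stated numbers of reads and writes.
\end{proof}

\begin{remark}
The permutation $\kappa$ is the only part of the construction that is not given by a formula. It acts on $Q^k$ only, and it can be found by one pass through the words $y$. In the bit-probe model its description is part of the tree and has no cost.
\end{remark}

\subsection{Proof of the main result}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $n$ the Gray code of Example~\ref{ex:gray} satisfies both claims, so we may assume that $n$ is large. In each part we first choose $k$, and then set
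\begin{equation*}
    h=\ceil{\log_q\left(1+4n+8kq^k\right)},\qquad N=n-h-k.
\end{equation*}
Then \eqref{eq:h} holds and $h=O(k+\log n)$. We apply Theorem~\ref{thm:odd} with parameters satisfying $mb+t=N$. We then apply Theorem~\ref{thm:reduction} with $y=(x,w)$. This yields a space-optimal counter on exactly $n$ cells. It is computed with $\delta+1$ writes, and its number of reads is
\begin{equation}\label{eq:total}
    h+k+\max\{\,mb,\ (s+1)b+t,\ \ceil{N/2}+1\,\}.
\end{equation}

(a) Take $k=\ceil{\log_q(n+1)}$, so that $h+k=O(\log n)$. Put
\begin{equation*}
    b=1,\qquad s=\floor{\frac{N-1}{3}},\qquad t=N-m.
\end{equation*}
Then $s\geq1$ and $s\leq t\leq s+2$. Since $\abs{V}=m+1\leq n+1\leq q^k$, an injective map $\iota:V\to Q^k$ exists, and $\delta\leq k$. We have $m=2s+1$ and $s+1+t\leq2s+3$. Hence the maximum in \eqref{eq:total} is at most $2N/3+3$. The counter has $2n/3+O(\log n)$ reads and at most $k+1$ writes.

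(b) Take $s=\ceil{\sqrt n\,}$ and $k=m=2s+1$, so that $h+k=O(\sqrt n)$. Put
\begin{equation*}
    b=\floor{\frac{N}{3s+1}},\qquad t=N-mb.
\end{equation*}
For large $n$ we have $b\geq1$ and $sb\leq t\leq sb+3s$. Let $\iota$ send $\infty$ to the zero word and the $m$ elements of $\Z_m$ to the $m$ unit vectors of $Q^k$. Then $\delta=2$, so the counter has three writes. Moreover, $(s+1)b+t\leq mb+3s$ and
\begin{equation*}
    mb\leq\frac{2s+1}{3s+1}\,N=\frac{2N}{3}+\frac{N}{3(3s+1)}\leq\frac{2n}{3}+\frac{\sqrt n}{9}.
\end{equation*}
Hence \eqref{eq:total} is at most $2n/3+O(\sqrt n)$.
\end{proof}

\subsection{The remaining gap}

One might hope to improve the constant by finding two families whose differing points need fewer than $s+1$ reads. The following lemma shows that this is impossible, so Lemma~\ref{lem:key} is optimal in this respect.

\begin{lemma}
Let $\sigma'_\xi$ and $\tau'_\xi$, for $\xi\in\F_2^m$, be permutations of a finite set $U$ that agree outside a fixed subset $D\subseteq U$. Suppose that for every $u\in D$, each of the values $\sigma'_\xi(u)$ and $\tau'_\xi(u)$ can be found by reading at most $d$ bits of $\xi$. If
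\begin{equation*}
    \sum_{\xi\in\F_2^m}\left(\pty(\sigma'_\xi)+\pty(\tau'_\xi)\right)=1,
\end{equation*}
then $d\geq s+1$.
\end{lemma}

\begin{proof}
Fix a linear order on $U$. The permutations $\sigma'_\xi$ and $\tau'_\xi$ map $D$ onto the same set and agree elsewhere. Therefore,
\begin{equation*}
    \pty(\sigma'_\xi)+\pty(\tau'_\xi)
    =\sum_{\substack{u,v\in D\\ u<v}}\Big([\sigma'_\xi(u)>\sigma'_\xi(v)]+[\tau'_\xi(u)>\tau'_\xi(v)]\Big).
\end{equation*}
Each bracket is determined by at most $2d$ reads, so it is a Boolean function of algebraic degree at most $2d$. A Boolean function on $\F_2^m$ of degree less than $m$ has even weight. Hence $2d\geq m=2s+1$.
\end{proof}

This lemma limits only our method and is not a lower bound for counters. By Theorem~\ref{thm:main} and \cite{raskin},
\begin{equation*}
    \frac12\leq\liminf_{n\to\infty}\frac{R(n)}{n}\leq\limsup_{n\to\infty}\frac{R(n)}{n}\leq\frac23,
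\end{equation*}
and we do not know whether either outer inequality is sharp.

\begin{problem}
Does $R(n)/n$ converge, and if so, what is its limit?
\end{problem}

Our construction treats the two directions of counting differently. The preimage of the hub under $\pi_{x,w}$ depends on both $x$ and $w$, so we obtain no comparable bound for $F^{-1}$.

\begin{problem}
Is there a constant $c<1$ and, for every large $n$, a space-optimal binary counter for which both the increment and the decrement are computed with $cn$ reads?
\end{problem}

\end{document}
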